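\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\wt}{wt}

\title{$K3$-octics with more than $144$ conics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$K3$-surface, octic surface, conic, net of quadrics, tritangent}
\subjclass[2020]{Primary 14J28; Secondary 14N25, 14H50}

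\begin{document}

\begin{abstract}
We classify the complex octic $K3$-surfaces in $\PP^5$, smooth or with du~Val
singularities, that contain more than $144$ conics. There are three such
surfaces, with $176$, $160$, and $156$ conics. All three are smooth and have
no lines. In contrast, infinitely many octics have exactly $144$ conics, and
one of them contains lines. The proof does not use a computer.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

The maximal number of lines on a smooth complex polarized $K3$-surface is
known in every degree (see \cite{D.lines} and the references there), and for
octics it is also known in the presence of singular points~\cite{DR}. The same
question for conics goes back to Barth and Bauer \cite{BB,Bauer}. Denote by
$N_{2n}(2)$ the maximal number of conics on a smooth $K3$-surface of
degree~$2n$ in $\PP^{n+1}$. By a computer aided search in Niemeier lattices,
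Degtyarev proved that $N_6(2)=285$ and $N_4(2)=800$, see
\cite{D.sextics,D.quartics}.

For octics, the closest earlier result is~\cite{D.octics}. It treats the
\emph{Barth--Bauer octics}, i.e., smooth octics with sixteen pairwise disjoint
irreducible conics; they form a $3$-parameter family in the $19$-dimensional
moduli space. The main theorem of~\cite{D.octics} states that such an octic
has at most $176$ conics, with equality for a single surface $X_{176}$ (studied
earlier in~\cite{BS}). The next value in this family is $160$, attained by a
single surface $X_{160}$. The equality $N_8(2)=176$ is announced in
\cite[\S1.1]{D.quartics}; we are not aware of a published proof.

In this paper we drop both the Barth--Bauer condition and the smoothness, and
we find all octics with many conics.

\begin{convention}
We work over $\mathbb C$. A \emph{$K3$-octic} is the image $X\subset\PP^5$ of
a $K3$-surface $\tilde X$ under a birational morphism given by a complete
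linear system $|h|$, $h^2=8$. Thus, $X$ may have du~Val singularities. A
\emph{conic} on~$X$ is either a smooth plane curve of degree~$2$ or a pair of
distinct intersecting lines. Conics may pass through the singular points
of~$X$.
\end{convention}

For $\tau\in\mathbb C$ with $\tau^6\ne0,1$, let $X(\tau)\subset\PP^5$ be the surface
\[
z_0^2+z_1^2+\tau(z_4^2-z_5^2)=z_2^2+z_3^2+\tau(z_0^2-z_1^2)
=z_4^2+z_5^2+\tau(z_2^2-z_3^2)=0 .
\]

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
Up to projective transformation, there are exactly three $K3$-octics with more
than $144$ conics\textup:
\begin{enumerate}
\item the octic $X_{176}=X(\phi)$, where $\phi=(1+\sqrt5)/2$, with $176$ conics\textup;
\item the octic $X_{160}$, with $160$ conics, given by
\begin{align*}
z_0^2+z_1^2+z_2^2+z_3^2+z_4^2+z_5^2&=0,\\
z_0^2+z_1^2-z_2^2-z_3^2+i(z_4^2-z_5^2)&=0,\\
z_0^2-z_1^2+z_2^2-z_3^2+2iz_4z_5&=0;
\end{align*}
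\item the octic $X_{156}$, with $156$ conics, given by
\[
z_0^2+z_3^2-\sqrt[3]4\,z_4z_5=z_1^2+z_4^2-\sqrt[3]4\,z_3z_5
=z_2^2+z_5^2-\sqrt[3]4\,z_3z_4=0 .
\]
\end{enumerate}
These surfaces are smooth and contain no lines. In particular, a $K3$-octic
with a singular point has at most $144$ conics.
\end{theorem}

We have not found $X_{156}$ in the literature; by~\cite{D.octics}, it is not a
Barth--Bauer octic. The next statement shows that the threshold $144$ is
optimal, both for the finiteness of the list and for the absence of lines.
Following~\cite{D.octics}, let $N^*_8(2)$ be the maximal number of conics,
irreducible or not, on a smooth octic that contains a line. It is conjectured
there that $N^*_8(2)<N_8(2)$.

\begin{theorem}[see \S\ref{proof.144}]\label{th.144}
Infinitely many pairwise non-equivalent smooth octics $X(\tau)$ have exactly
$144$ conics. The octic $X(i)$ has $144$ conics and contains a line. Hence,
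$N^*_8(2)=144$.
\end{theorem}

\begin{remark}
The announcement in \cite[\S1.1]{D.quartics} gives $N^*_8(2)=136$. With the
definition above, this value is too small, as is also seen from the
$F_{384}$-octic with $32$ lines and $96+48$ conics in \cite[Table~1]{D.octics}.
We do not classify the octics with exactly $144$ conics, and we do not claim
that the bound $144$ is sharp for octics with singular points.
\end{remark}

\subsection{Contents of the paper}
In \S\ref{S.sextic} we use Mukai's correspondence \cite{Mukai1,Mukai2} to
attach a plane sextic $\Delta$ to any $K3$-octic, and we count conics in terms
of the tritangents to~$\Delta$. As in \cite{D.sextics,D.quartics}, conics are
regarded as short vectors in a definite lattice.

In \S\ref{S.restrictions} we show that $\Delta$ has at least eleven double
points if there are more than $144$ conics. The argument is a variant of the
relative bound for equiangular lines~\cite{LS}; cf.\ Elkies' bound on the
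number of tritangents to a smooth sextic, quoted in~\cite{D.tritangents}.

Such a sextic is reducible, and in \S\ref{S.cases} we go through the ten
possible sets of degrees of its components. Theorems~\ref{th.main}
and~\ref{th.144} are proved in \S\ref{S.proofs}.

\section{Octics and plane sextics}\label{S.sextic}

In this section we construct the sextic (see \S\ref{s.Mukai}), count the conics
(see \S\ref{s.conics} and \S\ref{s.tritangents}), and identify the sextic in
the case of an intersection of three quadrics (see \S\ref{s.nets}).

\subsection{Preliminaries}\label{s.prelim}
Fix a $K3$-octic $X$ and let $S:=\NS(\tilde X)\ni h$. We use the following
standard facts.

\smallskip\noindent(F1) (Saint-Donat~\cite{SD}.)
The class $h$ is primitive, and there is no $D\in S$ with $D^2=0$, $D\cdot h=2$.
The octic is smooth if and only if there is no $D\in S$ with $D^2=-2$,
$D\cdot h=0$. A smooth octic is a \emph{triquadric}, i.e., a complete
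intersection of three quadrics, unless there is $D\in S$ with $D^2=0$,
$D\cdot h=3$.

\smallskip\noindent(F2) (See \cite{Huybrechts}.)
If $F\in S$ is primitive and $F^2=0$, the irreducible components $\Phi$ of the
root system of $F^\perp/\Z F$ correspond to the reducible fibers of a genus one
pencil on~$\tilde X$. Counting the Euler characteristic, we get
$\sum e(\Phi)\le24$, where $e(\bA_n):=n+1$ and $e(\bD_n)=e(\bE_n):=6$.

\smallskip\noindent(F3) (Classification of inner involutions, see~\cite{Helgason}.)
Let $\Phi$ be an irreducible simply laced root system with a nontrivial
$\Z/2$-grading. The subsystem $\Phi_0$ of even roots is one of the following:
\begin{gather*}
\bA_{p-1}\oplus\bA_{q-1}\subset\bA_{p+q-1};\qquad
\bD_p\oplus\bD_q\subset\bD_{p+q};\qquad \bA_{n-1}\subset\bD_n;\\
\bD_5,\ \bA_5\oplus\bA_1\subset\bE_6;\qquad
\bE_6,\ \bA_7,\ \bD_6\oplus\bA_1\subset\bE_7;\qquad
\bD_8,\ \bE_7\oplus\bA_1\subset\bE_8 .
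\end{gather*}
Here $\bA_0=\bD_1=\varnothing$, $\bD_2=2\bA_1$, and $\bD_3=\bA_3$. Under the
Weyl group of~$\Phi_0$, the odd roots form one orbit if $\Phi_0$ has full rank,
and two orbits otherwise.

\subsection{The sextic of an octic}\label{s.Mukai}
Consider the Mukai lattice $\Z\oplus H^2(\tilde X;\Z)\oplus\Z$, with the form
$(r,D,s)^2=D^2-2rs$, and the vectors
\[
v:=(2,h,2),\qquad H:=(1,0,-1).
\]
The vector $v$ is primitive, $v^2=v\cdot H=0$, and $H^2=2$. By the surjectivity
of the period map, $v^\perp/\Z v$ is Hodge isometric to $H^2(Y;\Z)$ for a
$K3$-surface~$Y$, and the isometry can be chosen so that $H$ is nef. The lattice
$\NS(Y)$ consists of the triples $w=(r,D,s)$, taken modulo~$v$, with $D\in S$ and
$D\cdot h=2(r+s)$. Note that $w\cdot H=r-s$. The map $w\mapsto D$ induces an
isomorphism
\[
\Lambda:=\NS(Y)/\Z H=\{D\in S\mid D\cdot h\in2\Z\}/\Z h .
\]
We denote the images of $w$ and $D$ in $\Lambda$ by $\bar w$ and $\bar D$. The group
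$\Lambda$ has rank at most $19$ and carries the positive definite integral form
\begin{equation}\label{eq.form}
\ip{\bar w}{\bar w'}:=(w\cdot H)(w'\cdot H)-2w\cdot w'
=\tfrac14(D\cdot h)(D'\cdot h)-2D\cdot D'
\end{equation}
and the character
\[
\chi\colon\Lambda\to\Z/4,\qquad \chi(\bar D):=\tfrac12D\cdot h .
\]
Clearly, $\ip u{u'}=\chi(u)\chi(u')\bmod2$. We call $\ip uu$ the \emph{norm} of~$u$.

Up to sign, a vector of norm $1$ would lift to a class $D$ with $D\cdot h=2$ and
$D^2=0$. Thus, by (F1),
\begin{equation}\label{eq.no1}
\text{$\Lambda$ has no vectors of norm $1$.}
\end{equation}
In particular, there is no $w\in\NS(Y)$ with $w^2=0$, $w\cdot H=1$.
By~\cite{SD}, the system $|H|$ makes $Y$ the minimal resolution of a double
plane ramified at a sextic
\[
\Delta=\Delta(X)\subset\PP^2
\]
with simple singularities.

The vectors of norm $4$ in $\Lambda$ are called \emph{roots}. They lift to the
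$(-2)$-classes in $\NS(Y)$ orthogonal to~$H$. Hence they form a root system
$R=\bigoplus R_p$, $p\in\Sing\Delta$, where $R_p$ has the type of the singular
point~$p$. A root $\rho$ is \emph{even} if $\chi(\rho)=0$ and \emph{odd} if
$\chi(\rho)=2$. Even roots lift to the $(-2)$-classes in $S$ orthogonal to~$h$,
and odd roots lift to the classes $F\in S$ with $F^2=0$, $F\cdot h=4$.

Let $R^0=\bigoplus R^0_p$ be the system of even roots, and let $W^0\subset W$ be
the Weyl groups of $R^0\subset R$. Then $X$ is smooth if and only if
$R^0=\varnothing$. By (F3), this means that all singular points of $\Delta$ are
\emph{odd nodes}, i.e., nodes with odd roots.

\subsection{Conics as vectors}\label{s.conics}
If $u\in\Lambda$ has norm $5$ and $\rho$ is a root, then
\begin{equation}\label{eq.minuscule}
\ip u\rho\in\{0,\pm2\}.
\end{equation}
Indeed, the product is even and at most $\sqrt{20}$ in absolute value, and if it
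were $\pm4$, the vector $u\mp\rho$ would have norm~$1$.

Fix a set of positive roots in~$R^0$, and call a vector \emph{dominant} if its
products with these roots are nonnegative. Each $W^0$-orbit contains exactly one
dominant vector. Let
\[
\CC:=\{u\in\Lambda\mid \ip uu=5,\ \chi(u)=1,\ \text{$u$ is dominant}\}.
\]

\begin{lemma}\label{lem.conics}
The number of conics on $X$ is at most $|\CC|$, with equality if $X$ is smooth.
For distinct $u,u'\in\CC$ one has $\ip u{u'}\in\{1,-1,-3\}$, and in the last case
$u+u'$ is a dominant odd root.
\end{lemma}

\begin{proof}
By \eqref{eq.form}, $\CC$ is in bijection with the $W^0$-orbits of the classes
$C\in S$ with $C^2=-2$, $C\cdot h=2$. Such classes are effective. If $X$ is
smooth, they are exactly the classes of conics.

In general, take the strict transform of a conic. If it consists of two disjoint
lines, add the chain of exceptional curves connecting them. The result is a chain
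$C$ of $(-2)$-curves, so $C^2=-2$, $C\cdot h=2$, and $|C|=\{C\}$. By
\eqref{eq.minuscule}, the reflection in an exceptional curve $e$ either fixes a
class $C'$ in the orbit of $C$ or takes it to $C'\pm e$. If $C'\cdot e=-1$, then
$|C'|=e+|C'-e|$. Hence the non-exceptional part of the linear system is constant
along the orbit, and distinct conics give distinct orbits.

The product $\ip u{u'}$ is odd, and it is not $-5$ since $\chi(-u)=-1$. If it
were~$3$, then $\rho:=u-u'$ would be an even root with $\ip u\rho=2$ and
$\ip{u'}\rho=-2$, so one of $u,u'$ would not be dominant. The last assertion is
immediate.
\end{proof}

\subsection{Tritangents}\label{s.tritangents}
A \emph{tritangent} is a line $\lambda\not\subset\Delta$ that has even
intersection index with $\Delta$ at each point. We denote by $j(\lambda)\le3$
the number of singular points of $\Delta$ on~$\lambda$. An irreducible curve
$l\subset Y$ with $l\cdot H=1$ maps isomorphically onto a line $\lambda$. Either
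$\lambda$ is a tritangent, and then there are two such curves $l,l'$ over it, or
$\lambda$ is a component of~$\Delta$, and then there is one curve $l=l'$.

A vector of norm $5$ lifts to a unique class $w\in\NS(Y)$ with $w^2=-2$,
$w\cdot H=1$. This class is effective, so $w=l+E$ with $l$ as above and $E\ge0$
exceptional. If $E\ne0$, then $w\cdot E=\frac12E^2<0$. Hence $w\cdot e=-1$ for a
component $e$ of~$E$, and the reflection in $e$ replaces $E$ with $E-e$. Thus,
$w\in Wl$. Distinct curves $l$ have distinct orbits, as they lie in the same
closed Weyl chamber. Therefore, each vector of norm $5$ lies \emph{over} a
well-defined line $\lambda$, and
\[
|\CC|=\sum_\lambda n(\lambda),
\]
where $n(\lambda)$ is the number of elements of $\CC$ over~$\lambda$. We call
$n(\lambda)$ the \emph{contribution} of~$\lambda$.

Since $H-l\in Wl'$, the set $W\bar l\cup W\bar l'$ is invariant under $-1$, which
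interchanges the values $\chi=\pm1$. So $n(\lambda)$ is half the number of
$W^0$-orbits in this set. The projection of $\bar l$ to $\R R_p$ is nonzero if
and only if $p\in\lambda$. Let $n_p$ be the number of $W^0$-orbits in the
$W$-orbit of this projection. Then
\begin{equation}\label{eq.n}
n(\lambda)=\prod_{p\in\lambda}n_p\ \text{ for a tritangent},\qquad
n(\lambda)=\frac12\prod_{p\in\lambda}n_p\ \text{ for a component}.
\end{equation}
By \eqref{eq.minuscule}, the projection is a minuscule weight. Using (F3), we
find the following values.
\begin{itemize}
\item At a node $\bA_1$, the orbit has two elements; $n_p=2$ if the node is odd
and $n_p=1$ if it is even.
\item At a cusp $\bA_2$, the orbit has three elements and $n_p\le2$.
\item At a tacnode $\bA_3$, the orbit has six elements and $n_p\le3$ if $\lambda$
is the tangent line. Otherwise, it has four elements and $n_p\le2$.
\item At an ordinary triple point $\bD_4$, the orbit has eight elements and
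$n_p\le3$.
\end{itemize}
In particular, if $X$ is smooth, the number of conics on $X$ equals
\begin{equation}\label{eq.weight}
\wt\Delta:=16\cdot\#\{\text{line components of $\Delta$}\}
+\sum_{\text{tritangents }\lambda}2^{j(\lambda)}.
\end{equation}

\subsection{Triquadrics}\label{s.nets}
The next lemma collects known facts about nets of quadrics.

\begin{lemma}\label{lem.nets}
A net of quadrics in $\PP^5$ defines a smooth triquadric $X$ if and only if its
discriminant is a nodal sextic and the quadrics at the nodes have corank~$2$. In
this case, the discriminant is projectively equivalent to $\Delta(X)$.
Furthermore, $X$ is determined up to projective equivalence by $\Delta(X)$ and a
theta characteristic without sections on the normalization of $\Delta(X)$.
\end{lemma}

\begin{proof}
The base locus is a transversal intersection if and only if it misses the
vertices of all quadrics of the net. A vertex of dimension at least $2$ always
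meets the base locus. At a quadric of corank $1$ with vertex~$P$, the differential
of the determinant is a nonzero multiple of $q\mapsto q(P)$. At a quadric of
corank~$2$, the quadratic part of the determinant is a nonzero multiple of the
discriminant of the restriction of the net to the vertex line. It is
nondegenerate if and only if this line contains no base points. This proves the
first assertion.

If $\NS(X)=\Z h$, the double plane ramified at the discriminant is the moduli
space of stable sheaves on $X$ with Mukai vector~$v$, see
\cite[Example~0.9]{Mukai1}, and its second cohomology is $v^\perp/\Z v$,
see~\cite{Mukai2}. Thus, this double plane and $(Y,H)$ have the same period point.
Such nets are dense, and both period points depend continuously on the net. Hence
they always coincide, and the Torelli theorem gives the second assertion.

Finally, a symmetric matrix of linear forms is determined up to congruence by its
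cokernel together with the induced self-duality, see \cite{Beauville} or
\cite[\S4.1]{Dolgachev}. Suitably twisted, this cokernel is a torsion free sheaf
$\mathcal F\cong\mathcal Hom(\mathcal F,\omega_\Delta)$ of rank~$1$ with
$H^0(\mathcal F)=0$. In our case $\mathcal F$ is not locally free at any node, so
it is the direct image of a theta characteristic on the normalization. The
self-duality is unique up to a constant on each component, and these constants
are absorbed by automorphisms of~$\mathcal F$.
\end{proof}

\section{Restrictions on the sextic}\label{S.restrictions}

The goal of this section is the following statement, proved in
\S\ref{proof.sing}. Two more tools needed later are given in \S\ref{s.tools}.

\begin{proposition}\label{prop.sing}
If $|\CC|>144$, then at least eleven singular points of $\Delta$ are nodes or
cusps. There is at most one other singular point. If there is one, then either
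\begin{enumerate}
\item it is a tacnode formed by two components, and $\Delta$ has four or five
components, or
\item it is an ordinary triple point, and $\Delta$ consists of six lines.
\end{enumerate}
\end{proposition}

\subsection{Conics and a single root}

\begin{lemma}\label{lem.24}
For each root $\rho$, at most $24$ vectors $u\in\CC$ satisfy $\ip u\rho=2$.
\end{lemma}

\begin{proof}
Let $\rho$ be even. The vectors $u-\frac12\rho$ have norm~$4$ and lie in a space of
dimension at most $18$. Their pairwise products are $0$ or $-2$, since the product
$-4$ would mean that $\rho=u+u'$ is odd. So they form a disjoint union of Dynkin
diagrams and affine Dynkin diagrams. There is no diagram $\tilde\bA_2$, as it
would give $u+u'+u''=\frac32\rho$ and $\frac12\rho\in\Lambda$, contrary to
\eqref{eq.no1}. Hence each affine diagram has rank at least~$3$, and the number of
vectors is at most $\frac43\cdot18=24$.

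Let $\rho$ be odd, $\rho=\bar F$ with $F^2=0$, $F\cdot h=4$. The class $F$ is
primitive by (F1). The degree $D\cdot h$ is well defined modulo $4$ on
$F^\perp/\Z F$. By \eqref{eq.form}, the vectors $u$ in question lift to
$(-2)$-classes of degree $2$ orthogonal to~$F$, and thus give distinct roots of
degree $2$ in $F^\perp/\Z F$. The roots of degree $0$ lift to~$R^0$. Since each
$u$ is dominant, no two of our roots are conjugate under the reflections in the
roots of degree~$0$.

Let $\Phi$ be a component as in (F2), and let $\Phi'\subset\Phi$ be the subsystem of
roots of even degree. Apply (F3) to the grading of $\Phi'$ by half the degree: each
irreducible component of $\Phi'$ contains at most two of our roots. By (F2), it
suffices to show that $\Phi$ contains at most $e(\Phi)$ of them. If $\Phi=\bA_n$,
then $\Phi'$ has at most two components, and at most one if $n\le2$. In the other
cases $\Phi'$ has at most three components, unless $\Phi'=4\bA_1\subset\bD_4$. In
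this last case the sum of four orthogonal roots of $\Phi'$ is twice a root of odd
degree, so at most three of the four have degree~$2$.
\end{proof}

Applying the lemma to the two roots $\pm\rho$ of a node, we obtain
\begin{equation}\label{eq.48}
\sum_{\lambda\ni p}n(\lambda)\le48\quad\text{for each node $p$ of $\Delta$}.
\end{equation}

\subsection{Proof of Proposition \ref{prop.sing}}\label{proof.sing}
Choose a subset $\CC'\subset\CC$ of $N=145$ vectors, embed $\Lambda$ in the Euclidean
space $\R^{19}$, and consider the symmetric operator
$M:=\sum_{u\in\CC'}\ip u{\cdot\,}u$. Let $P_p$ be the number of ordered pairs
$u,u'\in\CC'$ with $u+u'\in R_p$, and let $P:=\sum P_p$. By Lemma~\ref{lem.conics},
\[
\tr M=5N,\qquad \tr M^2=\sum_{u,u'\in\CC'}\ip u{u'}^2=N^2+24N+8P .
\]
It follows that $\tr(M-36)^2=8P-3071$. Let $M_p$ be the diagonal block of $M$ on
the subspace $\R R_p$. These subspaces are pairwise orthogonal, and the trace of the
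square of a symmetric matrix is the sum of the squares of its entries. Therefore,
\begin{equation}\label{eq.kappa}
\sum_p\kappa_p\ge3071,\qquad\text{where}\quad\kappa_p:=8P_p-\tr(M_p-36)^2 .
\end{equation}

We estimate $\kappa_p$ using two observations. First, if $u+u'=\rho$ is a root, then
$\ip u\rho=2$. So each dominant odd root accounts for at most $24$ ordered pairs,
and $P_p\le48$ by (F3). Second, if $\rho$ is an even root, the diagonal entry of $M$
at the unit vector $\frac12\rho$ is at most $24$, by Lemma~\ref{lem.24} and the
dominance. This entry contributes at least $12^2=144$ to $\tr(M_p-36)^2$. By (F3),
the following list of cases is complete.

\smallskip\emph{An odd node.}
The block $M_p$ is the number $m$ of vectors of $\CC'$ not orthogonal to~$R_p$, and
$P_p\le m$. Hence $\kappa_p\le8m-(m-36)^2\le304$.

\smallskip\emph{An even node.}
Here $P_p=0$ and $\kappa_p\le-144$.

\smallskip\emph{The case $R^0_p=\bA_1\subset\bA_2$.}
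We have $\kappa_p\le8P_p-144\le240$.

\smallskip\emph{The case $R^0_p=2\bA_1\subset\bA_3$.}
In suitable orthonormal coordinates, the positive even roots are $(2,0,0)$ and
$(0,2,0)$, and the dominant odd roots are $\rho_\pm=(1,1,\pm\sqrt2)$. By
\eqref{eq.minuscule}, a nonzero projection $(a,b,c)$ of a vector $u\in\CC$ is one of
\[
(0,0,\pm\sqrt2),\quad(1,0,\pm1/\sqrt2),\quad(0,1,\pm1/\sqrt2),\quad(1,1,0).
\]
In each case, $3a^2+3b^2+2c^2$ is at most four times the number of roots $\rho_\pm$
with $\ip u{\rho_\pm}=2$. By Lemma~\ref{lem.24}, $3M_{11}+3M_{22}+2M_{33}\le192$. The
Cauchy--Schwarz inequality gives $\tr(M_p-36)^2\ge(288-192)^2/22>384$, so
$\kappa_p<0$.

\smallskip\emph{The case $R^0_p=4\bA_1\subset\bD_4$.}
There is a single dominant odd root, so $\kappa_p\le192-4\cdot144=-384$.

\smallskip\emph{The case $R^0_p\supset\bA_2$.}
Take positive even roots $\rho_1$, $\rho_2$, $\rho_1+\rho_2$. If $u\in\CC$ has a nonzero
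projection to their plane, this projection has norm $\frac43$ and
$\ip u{\rho_1+\rho_2}=2$. So the block of $M$ on this plane has trace at most $32$,
and $\kappa_p\le384-2\cdot20^2<-384$.

\smallskip
Thus, $\kappa_p\le304$ for nodes and cusps, and $\kappa_p<0$ for all other points.
Since $10\cdot304<3071$, there are at least eleven nodes and cusps.

Let $c$ be the number of components of~$\Delta$. By the genus formula, the
$\delta$-invariants satisfy $\sum\delta_p\le9+c\le15$. If $\delta_p\ge3$ for some~$p$,
then $\kappa_p\le-384$, and \eqref{eq.kappa} requires at least twelve nodes and cusps.
Then $c=6$, and we are in case~(2). Otherwise, suppose that $\delta_p=2$ for some~$p$.
Then $c\ge4$, and $c\ne6$ because a union of lines has no such points. Hence
$\sum\delta_p\le14$ and $p$ is unique. All components have degree at most~$3$, so $p$
is a tacnode formed by two of them. \qed

\subsection{Labelings and symmetries}\label{s.tools}
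A \emph{labeling} of $\Delta$ is a pair $(\epsilon,\xi)$, where $\epsilon\in\F_2$ and
$\xi\colon\Sing\Delta\to\F_2$, such that
\[
\sum_{p\in\lambda}\xi(p)=\epsilon
\]
for each tritangent and each line component~$\lambda$.

\begin{lemma}\label{lem.labels}
If $\Delta$ has $c$ components and $k$ singular points, all nodes or cusps, then the
space of labelings has dimension at least $2k-17-c$.
\end{lemma}

\begin{proof}
Pick an exceptional curve $e_p\subset Y$ over each singular point. Let $T$ be the
lattice generated by $H$ and all $e_p$, and let $\tilde T$ be its primitive hull in
$\NS(Y)$. We first recall why $|\tilde T/T|\le2^{c-1}$.

Each element of $\tilde T/T$ has a representative $w=\frac12(aH+\sum a_pe_p)$ with
$a,a_p\in\{0,1\}$. At a cusp $a_p=0$, since $w$ has integral product with the other
exceptional curve. So $w$ is invariant under the deck involution, and therefore it is
the class of an invariant divisor. Such a divisor is a combination of pull-backs of
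plane curves, exceptional curves, and the $c$ ramification curves over the components
of~$\Delta$. Modulo $H$ and all exceptional curves, the ramification curves have order
at most $2$ and sum zero, whereas distinct representatives $w$ remain distinct. This
proves the bound.

It follows that $\NS(Y)/T$ is generated by at most $(19-k)+(c-1)$ elements. Hence the
image $K$ of the map
\[
\NS(Y)/T\to\F_2^{k+1},\qquad w\mapsto(w\cdot H,\ w\cdot e_p)\bmod2,
\]
has dimension at most $18-k+c$. For a curve $l$ over a line~$\lambda$, the orbit $Wl$
contains a class $w$ with $w\cdot e_p=\pm1$ for all $p\in\lambda$ and $w\cdot e_p=0$ for
all other~$p$. Therefore, each element of $K^\perp$ is a labeling.
\end{proof}

Let $Q$ be a reduced conic and $Z\notin Q$ a point. The \emph{homology} $\sigma_{Z,Q}$ is
the projective involution that fixes $Z$ and each point of its polar line, called the
\emph{axis}. It interchanges the two points of $Q$ on each line through~$Z$.

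\begin{lemma}\label{lem.homology}
Let $\Gamma$ be a curve of degree $d$ with multiplicity $d-2$ at~$Z$. If $\Gamma$ meets $Q$
at $2d$ distinct points lying on $d$ lines through~$Z$, then $\sigma_{Z,Q}$
preserves~$\Gamma$.
\end{lemma}

\begin{proof}
Choose coordinates so that $Z=(0:0:1)$ and the equation $q$ of $Q$ is even in~$z$. Let
$g(x,y)$ be the equation of the $d$ lines. By Noether's theorem, $\Gamma$ is given by
$ag+qf$, where $a$ is a constant and $\deg f=d-2$. The form $f$ vanishes at $Z$ to order
$d-2$, so it does not depend on~$z$.
\end{proof}

\section{Reducible sextics}\label{S.cases}

For $\tau^6\ne0,1$, consider the nodal sextic
\[
\Delta(\tau)\colon\quad(x^2-\tau^2y^2)(y^2-\tau^2z^2)(z^2-\tau^2x^2)=0 .
\]
The following statement is proved in \S\S\ref{s.six}--\ref{s.two}.

\begin{proposition}\label{prop.three}
If $|\CC|>144$, then $\Delta$ is projectively equivalent to $\Delta_{176}:=\Delta(\phi)$ or
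to one of the curves
\begin{align*}
\Delta_{160}&\colon\quad(x^2+y^2+z^2)\textstyle\prod(x\pm y\pm z)=0,\\
\Delta_{156}&\colon\quad xyz(x^3+y^3+z^3)=0 .
\end{align*}
These three curves are nodal, and $\wt\Delta_N=N$.
\end{proposition}

By Proposition~\ref{prop.sing}, $\Delta$ is reducible, and it has only nodes and cusps if it
has at most three components. By \eqref{eq.n}, a line component contributes at most~$16$,
and a tritangent $\lambda$ contributes at most $2^{j(\lambda)}$. The only possible exception
is the tangent at a tacnode formed by two conics, which is dealt with in \S\ref{s.four}.

We use the following remarks without further reference. A tritangent meets each line
component at a singular point of~$\Delta$. It either is tangent to a conic component or
meets it at two singular points of~$\Delta$. At a node where two components cross, it has
odd intersection index with each of them.

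\subsection{Six lines}\label{s.six}
Let $\Delta=L_1\cup\dots\cup L_6$, and write $ij$ for the point $L_i\cap L_j$. A tritangent
passes through three nodes, which define a \emph{syntheme}, i.e., a partition of the six
lines into pairs. If there are $t$ tritangents, then $|\CC|\le96+8t$, so $t\ge7$. If there
is a triple point, each tritangent pairs the three concurrent lines with the other three,
and $t\le6$. Hence $\Delta$ is nodal. We show that it is dual to the classical Clebsch
hexagon, cf.~\cite{Dye}.

Recall that the $15$ synthemes are the edges of the complete graph on Sylvester's six
\emph{totals} (sets of five synthemes covering all $15$ pairs). Two synthemes are adjacent if
they have no common pair, and the three synthemes containing a given pair form a perfect
matching. Let $G$ be the subgraph formed by the tritangents.

The diagonals of a complete quadrilateral are not concurrent, so $G$ contains no perfect
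matching. If $12|34|56$ and $23|45|61$ are tritangents, then so is $14|25|36$, by Pappus'
theorem. These three synthemes do not lie in a common total, so they form a triangle. Hence
$G$ is a disjoint union of complete graphs. As it has at least seven edges, $G$ is the
complete graph on five vertices, and $t=10$.

Number the lines so that $12|34|56$ belongs to the sixth total. The nodes $12$, $34$, $56$ are
not collinear, and we take them for the coordinate vertices. The node $12$ lies on the
tritangents $12|35|46$ and $12|36|45$. By Lemma~\ref{lem.homology}, a homology centered at
$12$ interchanges $L_3$ with $L_4$ and $L_5$ with~$L_6$. It fixes $34$ and $56$, so it changes
the sign of one coordinate. The same holds for the other two vertices.

Renumbering the lines within the pairs, we can assume that $13|45|62$ is one of the four
remaining tritangents. After rescaling the coordinates, $\Delta=\Delta(\tau)$, with $L_1$, $L_3$,
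$L_5$ given by $x=\tau y$, $y=\tau z$, $z=\tau x$. The three nodes
\[
(\tau^2:\tau:1),\qquad(1:-\tau^2:\tau),\qquad(-\tau:1:\tau^2)
\]
are collinear if and only if $\tau^6+4\tau^3=1$, which gives $\tau^6=\phi^{\pm6}$. Up to
equivalence, $\Delta(\tau)$ depends only on $\tau^6$, and $\Delta(\tau)\cong\Delta(1/\tau)$. Thus,
$\Delta\cong\Delta_{176}$.

Conversely, the three sign changes provide each curve $\Delta(\tau)$ with six tritangents, so
\begin{equation}\label{eq.family}
\wt\Delta(\tau)\ge96+48=144 .
\end{equation}
The curve $\Delta(1/\phi)\cong\Delta_{176}$ has a seventh tritangent, hence exactly ten, and its
weight is $176$.

\subsection{Five components}\label{s.five}
Let $\Delta=Q\cup L_1\cup\dots\cup L_4$, where $Q$ is a conic. A tritangent is either one of the
three diagonals of the quadrilateral, and then $j=2$, or a line through a vertex $L_a\cap L_b$, a
point of $L_c\cap Q$, and a point of $L_d\cap Q$, where $\{a,b,c,d\}=\{1,2,3,4\}$. Each of the six
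vertices lies on at most two tritangents of the second kind. Call it \emph{full} if there are two.

If $L_a\cap L_b$ is full, then by Lemma~\ref{lem.homology} the homology of $Q$ centered at this
vertex interchanges $L_c$ and~$L_d$. The opposite vertex lies on the axis and not on~$Q$. Hence the
diagonal through a full vertex is not tangent to~$Q$.

With at most two full vertices, $|\CC|\le64+12+8\cdot8=140$. With three, $|\CC|\le64+8+8\cdot9=144$.
So there are at least four. Four transpositions generate the group $\mathfrak S_4$ of projective
symmetries of the quadrilateral. If the lines are $x\pm y\pm z=0$, the only
$\mathfrak S_4$-invariant conic is $x^2+y^2+z^2=0$. Thus, $\Delta\cong\Delta_{160}$. For this curve all
six vertices are full, and $\wt\Delta_{160}=64+8\cdot12=160$.

\subsection{Four components}\label{s.four}
\emph{The degrees $(2,2,1,1)$.}
Let $O$ be the intersection of the two lines. A tritangent that touches both conics at a tacnode must
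pass through~$O$. A tritangent not through $O$ joins a singular point on one line to a singular point on
the other. There are at most eight such lines with both points on the same conic, and for them $j=2$.
There are at most eight others. By \eqref{eq.48}, $|\CC|\le48+32+64=144$, so this case does not occur.

\smallskip\emph{The degrees $(3,1,1,1)$.}
Let $\Delta=\Gamma\cup L_1\cup L_2\cup L_3$ and $A_i:=L_i\cap\Gamma$. A tritangent either is a
\emph{transversal}, containing a point of each set~$A_i$, or joins a vertex of the triangle to a point of
the opposite set~$A_i$. At most three tritangents pass through a vertex, and at most one of them passes
through the singular point $Z$ of~$\Gamma$, if there is one. Hence, with $t$ transversals,
$|\CC|\le48+8t+3\cdot16$, and so $t\ge7$. Each point lies on at most three transversals. Therefore,
$|A_i|=3$, and each $A_i$ has a point $a_i$ lying on three transversals.

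Use the group law on the smooth part of~$\Gamma$, with a flex as the origin. Each set $A_i$ has sum zero.
Adding up the three transversals through~$a_i$, we get $3a_i=0$, so $a_i$ is a flex. The harmonic homology
of $\Gamma$ centered at $a_i$ interchanges the other two lines, and so its axis contains the vertex opposite
to~$L_i$. The axis also contains~$Z$. It misses~$A_i$, since the two points of $A_i\smallsetminus a_i$ are
interchanged. Thus, no tritangent passes through~$Z$. Then $|\CC|\le48+8t+36$ and $t\ge8$.

Now each $A_i$ has two points lying on three transversals, so it consists of flexes. Having nine flexes,
$\Gamma$ is smooth, and $\Delta$ has the Hesse form
\[
xyz(x^3+y^3+z^3+\mu xyz)=0 .
\]
This curve has nine transversals. The nine lines joining the vertices to the opposite flexes are tritangents
if $\mu=0$, and none of them is a tritangent otherwise. Hence $\Delta\cong\Delta_{156}$, and
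$\wt\Delta_{156}=48+72+36=156$.

\subsection{Three components}\label{s.three}
We show that none of the three cases occurs.

\smallskip\emph{The degrees $(3,2,1)$.}
Let $\Delta=\Gamma\cup Q\cup L$. Each tritangent passes through exactly one of the five nodes on~$L$. A
tritangent through a point $A\in L\cap Q$ contains a point of $\Gamma\cap Q$, and it either is tangent to
$\Gamma$ or passes through its singular point. The class of $\Gamma$ is $6$ if $\Gamma$ is smooth and at most $4$
otherwise. So the tritangents through $A$ contribute at most~$24$.

A tritangent through a point $B\in L\cap\Gamma$ either contains two points of $\Gamma\cap Q$ or is tangent
to~$Q$. Those of the second kind contribute at most $2+4$. So the total for $B$ is at most $30$, and it is at most
$22$ unless there are three lines of the first kind. Since $16+2\cdot24+30+2\cdot22=138$, at least two of the
points $B$ lie on three such lines.

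By Lemma~\ref{lem.homology}, the two homologies $\sigma_{B,Q}$ preserve~$\Delta$. They induce distinct transpositions
of $L\cap\Gamma$, so their product acts on $L$ with order~$3$. In coordinates where $L=\{z=0\}$ and
$Q=\{xy=z^2\}$, the square of this product is $\operatorname{diag}(\omega,\omega^2,1)$, with $\omega$ a primitive cube
root of unity. As $\Gamma$ misses $L\cap Q$, after rescaling it has the form
\[
x^3+y^3+axyz+bz^3=0 .
\]
The line through $A=(1:0:0)$ and a point $(1/\eta:\eta:1)\in\Gamma\cap Q$ meets $\Gamma$ again at the roots of
$x^2+x/\eta+1/\eta^2+a\eta$. They coincide only if $4a\eta^3=-3$. Hence at most three tritangents pass through~$A$,
and they contribute at most $4+4+8$. The same holds for $(0:1:0)$, and $|\CC|\le16+32+90=138$.

\smallskip\emph{The degrees $(4,1,1)$.}
Let $\Delta=\Gamma\cup L_1\cup L_2$ and $O:=L_1\cap L_2$. Regard the lines joining a point of $L_1\cap\Gamma$ to a point of
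$L_2\cap\Gamma$ as the cells of a $4\times4$ board. All tritangents not through $O$ are among them. A cell has \emph{color}
$Z$ if it is a tritangent through a singular point $Z$ of~$\Gamma$, and it is \emph{missing} if it is not a tritangent.
Each color occurs at most once in each row and column.

Let the board have $t$ colored and $s$ uncolored tritangents. By \eqref{eq.48}, $|\CC|\le48+8t+4s$, so $2t+s\ge25$.
Hence $t\ge9$, there are three colors $Z_1,Z_2,Z_3$, and at most $t-9$ cells are missing.

If $Z_1$ occurs four times, then by Lemma~\ref{lem.homology} the homology $\sigma_{Z_1,L_1\cup L_2}$ preserves~$\Gamma$. It
fixes $O$. It also fixes $Z_2$ and~$Z_3$, because the three points $Z_i$ are not collinear. So $O$ lies on the line
$Z_2Z_3$. As $O\notin\Gamma$, this happens for at most one color. Thus, $t\le10$ and at most one cell is missing. If one
is missing, the colors occur $4$, $3$, $3$ times, say in this order.

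By Lemma~\ref{lem.labels}, the space of labelings has dimension at least~$4$. A labeling vanishing at all $Z_i$ is
constant on $L_1\cap\Gamma$ and on $L_2\cap\Gamma$, and it is determined by these two constants. So the restrictions
$\zeta\in\F_2^3$ of labelings to $(Z_1,Z_2,Z_3)$ form a space of dimension at least~$2$.

Take a labeling for which $\zeta$ has one or two nonzero entries. Let $\Sigma$ be the set of cells $(p,q)$ with
$\xi(p)+\xi(q)\ne\epsilon$. It has the form $(I\times J)\cup(I^c\times J^c)$. Apart from the missing cell, $\Sigma$ consists of
the cells whose colors lie in the support of~$\zeta$. So $\Sigma$ is nonempty, and any three cells of $\Sigma$ in one row or
column include the missing one. In particular, $\Sigma$ has no full row or column, and $I$, $J$ are proper nonempty
subsets. If $|I|$ and $|J|$ were both odd, $\Sigma$ would contain two disjoint triples of this kind. Hence $|I|=2$ or
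$|J|=2$, and $|\Sigma|=8$.

Two colors occupy at most seven cells. So a cell is missing, and $\zeta=(1,1,0)$ or $(1,0,1)$. But these two vectors,
together with $0$ and $(1,1,1)$, do not form a subspace. This is a contradiction.

\smallskip\emph{The degrees $(2,2,2)$.}
The twelve nodes form three quadruples $A_1,A_2,A_3$, the pairwise intersections of the conics. A tritangent is one of
the following:
\begin{itemize}
\item a \emph{transversal}, through one point of each $A_i$;
\item a \emph{chord}, through two points of one set $A_i$ and tangent to the third conic;
\item a common tangent to the three conics (at most four lines).
\end{itemize}
With $t$ transversals and $s$ chords, we have $8t+4s\ge141$. Each node lies on at most two chords, so each $A_i$ has at
most four chords, and $t\ge12$.

The labelings with $\epsilon=0$ form a space of dimension at least~$3$, and those constant on each $A_i$ form a subspace of
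dimension~$2$. Choose a labeling with $\epsilon=0$ that is not constant on, say,~$A_1$. A chord joins points with equal labels.
So $A_1$ has at most three chords, $s\le11$, and $t\ge13$. If $\xi$ were constant on $A_2$, each point of $A_3$ would lie on at
most three transversals, giving $t\le12$. Hence $\xi$ is not constant on any~$A_i$.

Suppose that $\xi$ splits one of the sets, say $A_1$, into a point $a$ and a triple. The transversals through the triple
correspond to pairs in $A_2\times A_3$ with a prescribed sum of labels. There are $6$, $8$, or $10$ such pairs. If there are
$10$, the other six pairs lie in one row and one column of $A_2\times A_3$, so at most two transversals pass through~$a$. In
all cases $t\le12$. Therefore, $\xi$ splits each $A_i$ into two pairs. Then $s\le6$ and $t\ge15$.

The transversals form a Latin square of order $4$ with at most one empty cell. It can be completed, and each Latin
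square of order $4$ is isotopic to the table of a group $G=\Z/4$ or $(\Z/2)^2$. So we can identify each $A_i$ with $G$ in such
a way that all triples with sum zero, with at most one exception, are transversals. Let $g$ be the sum of all elements
of~$G$. For each of the two cyclic permutations $\theta$ of $G\smallsetminus0$, the three triples
\[
(a,\ \theta(a),\ -a-\theta(a)),\qquad a\ne0,
\]
cover the nine nodes outside the triple $(0,0,g)$. If all six triples are transversals, these nine nodes are the
intersection of two cubics.

Now translate by the sixteen triples with sum zero. At most six translates involve the exceptional triple. So we get
at least ten triples with sum $g$ whose complements are intersections of two cubics. Two of them share a node, and
then exactly one. Their complements have seven common points and eleven points in total. Take a cubic through the
seven common points and one more point of each complement. By the Cayley--Bacharach theorem, it passes through all
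eleven points. Then it has at least seven points on each conic, so it contains all three conics. This is absurd.

\subsection{Two components}\label{s.two}
By Proposition~\ref{prop.sing} and the genus formula, $\Delta$ has exactly eleven singular points and both components are
rational. By Lemma~\ref{lem.labels}, the space of labelings has dimension at least~$3$. Again, we show that none of the
cases occurs.

\smallskip\emph{The degrees $(3,3)$.}
Let $p$ be the singular point of one of the cubics. A tritangent through $p$ either is tangent to the other cubic (at
most four lines, with $j=2$) or passes through its singular point. So $\sum_{\lambda\ni p}n(\lambda)\le24$. We return to the
estimates of \S\ref{proof.sing}. If $p$ is an odd node, then $m\le24$ and $\kappa_p\le48$. If $p$ is a cusp with $R^0_p=\bA_1$,
the sum of the two dominant odd roots is a root. By \eqref{eq.minuscule}, no $u\in\CC$ has product $2$ with both of them, so
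$P_p\le24$ and again $\kappa_p\le48$. In the other cases $\kappa_p<0$. Thus, $\sum\kappa_p\le9\cdot304+2\cdot48<3071$, contrary
to~\eqref{eq.kappa}.

\smallskip\emph{The degrees $(4,2)$.}
Let $\Delta=\Gamma\cup Q$ and $A:=\Gamma\cap Q$, and let $Z_1,Z_2,Z_3$ be the singular points of~$\Gamma$. Each $Z_i$ lies on two
tangents to~$Q$, and $\Gamma$ has at most four bitangents by Pl\"ucker's formulas. So the tritangents tangent to $Q$ contribute
at most $12+4$. The other tritangents are \emph{chords}, joining two points of~$A$. A chord through $Z_i$ has \emph{color}~$Z_i$.
Chords of the same color have no common points in~$A$.

With $t$ colored and $s$ uncolored chords, we have $2t+s\ge33$. The projection of $\Gamma$ from a point of $A$ has degree $3$
and is ramified over each uncolored chord through this point. By the Riemann--Hurwitz formula, there are at most four
such chords. Hence $s\le16$ and $t\ge9$, and all three colors occur.

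A labeling with $\epsilon=0$ that is constant on $A$ vanishes at all~$Z_i$, so these labelings form a space of dimension at
most~$1$. Consider any other labeling with $\epsilon=0$. It splits $A$ into two parts, of sizes $m$ and $8-m$, $1\le m\le4$. Let
$z$ be the number of points $Z_i$ with label~$1$. The chords of these $z$ colors join the two parts, and all other chords
stay within the parts. Therefore,
\[
t\le mz+4(3-z),\qquad t+s\le28-m(8-m)+mz,
\]
and for odd $m$ the term $4(3-z)$ can be replaced with $3(3-z)$. For $m=1$, $2$, $3$, $4$, this bounds $2t+s$ by $30-z$, $28$,
$22+3z$, $24+4z$, respectively. Hence $m=4$ and $z=3$.

The sum of two such labelings has $z=0$, so it is constant on~$A$. Thus, the labelings with $\epsilon=0$ form a space of
dimension exactly~$2$, and there is a labeling with $\epsilon=1$. The latter shows that the graph of uncolored chords is
bipartite. This graph has no edges between the two quadruples found above, so $s\le8$. Then $2t+s\le32$, a
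contradiction.

\smallskip\emph{The degrees $(5,1)$.}
Let $\Delta=\Gamma\cup L$ and $\Gamma\cap L=\{A_1,\dots,A_5\}$. The quintic has six singular points~$Z$. Call a pair $(A_i,Z)$
\emph{idle} if the line $A_iZ$ is not a tritangent, and let $U$ be the number of idle pairs. The tritangents through
singular points of $\Gamma$ contribute at most $4(30-U)$. Any other tritangent through $A_i$ contributes at most~$2$. It also
adds at least $2$ to the ramification of the projection of $\Gamma$ from~$A_i$, which has degree $4$ and total
ramification~$6$. So there are at most three such lines through each~$A_i$.

Two independent labelings with $\epsilon=0$ give a map $\xi\colon\Sing\Delta\to\F_2^2$ whose values span $\F_2^2$. Let $z$ be the
number of points $A_i$ with $\xi(A_i)\ne0$. Each tritangent through such a point contains a singular point of~$\Gamma$. Hence
\[
145\le|\CC|\le16+4(30-U)+6(5-z),\qquad\text{i.e.,}\qquad4U+6z\le21 .
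\]
Since $\sum\xi(A_i)=0$, we have $z\in\{0,2,3\}$. Since $U\le5$, each $A_i$ lies on a tritangent, and so the values $\xi(Z)$
already span $\F_2^2$. Thus, at least two of the three \emph{classes} $\{Z\mid\xi(Z)=\beta\}$, $\beta\ne0$, are nonempty.

Let $Z$ lie in a class of size~$m$. If $\xi(A_i)=0$ and the pair $(A_i,Z)$ is not idle, the line $A_iZ$ contains another point
of the same class. This can happen for at most $m-1$ of the $5-z$ points $A_i$ with label~$0$. So the class gives at least
$m(6-z-m)$ idle pairs.
\begin{itemize}
\item If $z=0$, two classes give $U\ge10$, whereas $U\le5$.
\item If $z=2$, a class of size at most $3$ gives $U\ge3$, whereas $U\le2$.
\item If $z=3$, then $U=0$, and the three nonzero labels $\xi(A_i)$ are distinct. The lines through a point $A_i$ with label
$\alpha\ne0$ give a bijection between the two classes with $\beta\ne\alpha$. So all three classes have the same size
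$m\in\{1,2\}$, and $U\ge m(3-m)>0$.
\end{itemize}
This completes the proof of Proposition~\ref{prop.three}. \qed

\section{Proofs of the principal results}\label{S.proofs}

\subsection{Proof of Theorem \ref{th.main}}\label{proof.main}
The nets defining $X(\tau)$, $X_{160}$, and $X_{156}$ are block diagonal, and their discriminants are $\Delta(\tau)$, $\Delta_{160}$,
and $\Delta_{156}$. Each node is a crossing of two smooth components, so the corresponding quadric has corank~$2$. By
Lemma~\ref{lem.nets}, these surfaces are smooth triquadrics. Their numbers of conics are given by \eqref{eq.weight} and
Proposition~\ref{prop.three}.

Conversely, let $X$ be a $K3$-octic with more than $144$ conics. By Lemma~\ref{lem.conics} and Proposition~\ref{prop.three},
$\Delta$ is one of the three nodal curves $\Delta_N$.

\smallskip\emph{The octic is smooth.}
By \eqref{eq.n}, an even node halves the contribution of each line through it. Each node of $\Delta_{160}$ or $\Delta_{156}$ lies
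either on two line components, or on one line component and three tritangents with $j=3$. So an even node would give
$|\CC|\le160-16=144$.

For $\Delta_{176}$, a vector $u\in\CC$ over a line component is half the sum of five roots, one for each node on this line.
Since $\chi(2u)=2$, each line carries an even number of even nodes. If there is an even node, then at least three lines
carry two or more. Each of these lines contributes at most~$4$, and $|\CC|\le176-36=140$. Hence, in all cases, all nodes
are odd and $X$ is smooth.

\smallskip\emph{The octic is a triquadric.}
Otherwise, by (F1), there is $D\in S$ with $D^2=0$, $D\cdot h=3$. The image of $2D$ in $\Lambda$ has norm~$9$. Its product with an
odd root $\bar F$ is $6-4D\cdot F$, which is at least $2$ in absolute value. By Bessel's inequality, $\Delta$ has at most nine
nodes. But each $\Delta_N$ has at least twelve.

\smallskip\emph{Uniqueness.}
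A rational curve has a single theta characteristic. The Fermat cubic has three theta characteristics without sections,
and the automorphism $(x:y:z)\mapsto(\omega x:y:z)$ of $\Delta_{156}$ permutes them cyclically. By Lemma~\ref{lem.nets}, each
$\Delta_N$ comes from a unique smooth triquadric. So $X$ is projectively equivalent to $X_N$.

\smallskip\emph{There are no lines.}
By the uniqueness, $X_{176}$ and $X_{160}$ are the Barth--Bauer octics with $176$ and $160$ conics, and these have no lines
by~\cite{D.octics}. The projection $X_{156}\to\PP^2$ to the coordinates $(z_3:z_4:z_5)$ is finite. A line on $X_{156}$ would map
to a line $az_3+bz_4+cz_5=0$ on which the three forms $z_3^2-\sqrt[3]4\,z_4z_5$, etc., restrict to squares. This means that
\[
a^2=\gamma bc,\qquad b^2=\gamma ca,\qquad c^2=\gamma ab,\qquad\gamma^3=16 .
\]
Multiplying the equations, we get $abc=0$, and then $a=b=c=0$. So there is no such line. \qed

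\subsection{Proof of Theorem \ref{th.144}}\label{proof.144}
By \eqref{eq.weight} and \eqref{eq.family}, each octic $X(\tau)$ has at least $144$ conics. The projective class of
$\Delta(\tau)$ determines $\tau$ up to finitely many choices: once the six lines are split into pairs, the coordinates are
fixed up to order and scale. By Theorem~\ref{th.main}, all but finitely many $X(\tau)$ have exactly $144$ conics, and they
represent infinitely many projective classes.

For $\tau=i$, the coefficient vectors $(1,\pm i,0)$, $(0,1,\pm i)$, $(\pm i,0,1)$ of the six squares lie on a smooth conic.
Hence, after rescaling the coordinates and changing the basis of the net, $X(i)$ takes the classical Kummer form
\[
\sum_{j=0}^5s_j^kz_j^2=0,\qquad k=0,1,2,
\]
with distinct $s_j\in\mathbb C$. Let $f(s):=\prod(s-s_j)$. Since $\sum s_j^k/f'(s_j)=0$ for $0\le k\le4$, the surface contains
the line
\[
z_j=(\alpha+\beta s_j)/\sqrt{f'(s_j)},\qquad(\alpha:\beta)\in\PP^1 .
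\]
By Theorem~\ref{th.main}, an octic with a line has at most $144$ conics. So $X(i)$ has exactly $144$ conics, and
$N^*_8(2)=144$. \qed

\begin{thebibliography}{99}

\bibitem{BB}
W.~Barth and Th.~Bauer, \emph{Smooth quartic surfaces with $352$ conics},
Manuscripta Math. \textbf{85} (1994), 409--417.

\bibitem{Bauer}
Th.~Bauer, \emph{Quartic surfaces with $16$ skew conics},
J. Reine Angew. Math. \textbf{464} (1995), 207--217.

\bibitem{Beauville}
A.~Beauville, \emph{Determinantal hypersurfaces},
Michigan Math. J. \textbf{48} (2000), 39--64.

\bibitem{BS}
C.~Bonnaf\'e and A.~Sarti, \emph{$K3$ surfaces with maximal finite automorphism
groups containing $M_{20}$}, arXiv:1910.05955.

\bibitem{D.lines}
A.~Degtyarev, \emph{Lines on smooth polarized $K3$-surfaces},
Discrete Comput. Geom. \textbf{62} (2019), 601--648.

\bibitem{D.tritangents}
A.~Degtyarev, \emph{Tritangents to smooth sextic curves},
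Ann. Inst. Fourier (Grenoble) \textbf{72} (2022), 2299--2338.

\bibitem{D.sextics}
A.~Degtyarev, \emph{Conics in sextic $K3$-surfaces in $\PP^4$},
Nagoya Math. J. \textbf{246} (2022), 273--304.

\bibitem{D.octics}
A.~Degtyarev, \emph{Conics on Barth--Bauer octics}, arXiv:2210.06966.

\bibitem{D.quartics}
A.~Degtyarev, \emph{Conics on smooth quartic surfaces}, arXiv:2407.00493.

\bibitem{DR}
A.~Degtyarev and S.~Rams, \emph{Counting lines with Vinberg's algorithm},
Rev. Mat. Iberoam. \textbf{42} (2026), 489--544.

\bibitem{Dolgachev}
I.~V.~Dolgachev, \emph{Classical algebraic geometry. A modern view},
Cambridge Univ. Press, 2012.

\bibitem{Dye}
R.~H.~Dye, \emph{Hexagons, conics, $A_5$ and $\mathrm{PSL}_2(K)$},
J. London Math. Soc. (2) \textbf{44} (1991), 270--286.

\bibitem{Helgason}
S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, 1978, Chapter~X.

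\bibitem{Huybrechts}
D.~Huybrechts, \emph{Lectures on $K3$ surfaces}, Cambridge Univ. Press, 2016.

\bibitem{LS}
P.~W.~H.~Lemmens and J.~J.~Seidel, \emph{Equiangular lines},
J. Algebra \textbf{24} (1973), 494--512.

\bibitem{Mukai1}
S.~Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian
or $K3$ surface}, Invent. Math. \textbf{77} (1984), 101--116.

\bibitem{Mukai2}
S.~Mukai, \emph{On the moduli space of bundles on $K3$ surfaces. I}, Vector bundles
on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem{SD}
B.~Saint-Donat, \emph{Projective models of $K$-$3$ surfaces},
Amer. J. Math. \textbf{96} (1974), 602--639.

\end{thebibliography}

\end{document}
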